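\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hd}{\widehat d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\apmd}{\operatorname{ap\,md}}

\title{Maximal representatives of metric surfaces of finite area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every closed metric surface of finite Hausdorff $2$-measure has a unique maximal representative in its analytic equivalence class. This was known for Ahlfors regular, linearly locally connected spheres. The representative is a complete geodesic space. It is characterized by the Sobolev-to-Lipschitz property, by thick geodecity and, for reciprocal surfaces, by volume rigidity. It is bi-Lipschitz to the given surface if the latter is quasiconvex with at most quadratic area growth, while under superquadratic growth bounds it may be unbounded.
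\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}
An Ahlfors $2$-regular, linearly locally connected metric sphere has an essentially unique energy minimizing quasisymmetric parametrization \cite{BK,LW20}. Creutz and Soultanis call two such spheres analytically equivalent if these parametrizations can be chosen with the same approximate metric differential. They prove in \cite[Theorem 1.2]{CS} that each equivalence class contains a largest sphere. It is bi-Lipschitz to the others, and it is singled out by the Sobolev-to-Lipschitz property, by thick geodecity and by volume rigidity. They leave open how analytic equivalence should be defined for the more general surfaces of \cite{Raj,Iko}. Here we remove both geometric hypotheses and allow any genus.

A \emph{metric surface} is a metric space of finite Hausdorff measure $\Ha^2$ that is homeomorphic to a closed connected $2$-manifold. It is \emph{reciprocal} if it is the image of a Riemannian surface under a quasiconformal homeomorphism, that is, one that changes moduli by a bounded factor; see \cite{Raj,Iko}. Throughout, \emph{curves} are nonconstant, rectifiable and parametrized by arc length, and modulus means $2$-modulus with respect to $\Ha^2$.

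A Borel subset of a complete separable metric space $Y$ is \emph{exceptional} if almost every curve misses it, and \emph{singular} if almost every curve has length zero in it. We say that $Y$ has \emph{finite area} if $\Ha^2(Y\setminus S)<\infty$ for some singular set $S$. Choosing $S$ to minimize this number, we call $\mu_Y:=\Ha^2|_{Y\setminus S}$ the \emph{area measure}. A map $f\colon Y\to Z$ is \emph{area preserving} if $f_*\mu_Y=\mu_Z$. For the spheres of \cite{CS} one has $\mu_Y=\Ha^2$. General metric surfaces can carry Hausdorff measure that curves do not see; cf.\ \cite{Raj,MR}.

\begin{definition}\label{def:equiv}
Let $Y$ and $Z$ be complete separable metric spaces of finite area. An \emph{analytic equivalence} is an area preserving Borel isomorphism $\varphi$, between complements of exceptional sets in $Y$ and $Z$, such that $\varphi$ and $\varphi^{-1}$ take almost every curve to a curve parametrized by arc length. We call $Y$ a \emph{generalized surface} if it is analytically equivalent to a metric surface and all its balls have positive area.
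\end{definition}

Metric surfaces are generalized surfaces, and on the spheres of \cite{CS} we recover the equivalence relation defined there; see Proposition~\ref{prop:area} and Remark~\ref{rmk:CS}.

\begin{theorem}\label{thm:main}
Every metric surface $Z$ is analytically equivalent to a geodesic generalized surface $\hZ$ with the following properties.
\begin{itemize}
\item[(1)] \textbf{Sobolev-to-Lipschitz property.} Every Borel function on $\hZ$ that has $1$ as a weak upper gradient agrees $\mu_{\hZ}$-almost everywhere with a $1$-Lipschitz function.
\item[(2)] \textbf{Thick geodecity.} Let $E,F\subset\hZ$ be Borel sets of positive area and let $C>1$. The curves from $E$ to $F$ whose length is at most $C$ times the distance of their endpoints form a family of positive modulus.
\item[(3)] \textbf{Maximality.} Every analytic equivalence from $\hZ$ to a generalized surface $Y$ agrees outside an exceptional set with a $1$-Lipschitz map $\hZ\to Y$.
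\end{itemize}
If $Z$ is reciprocal, then the following holds as well.
\begin{itemize}
\item[(4)] \textbf{Volume rigidity.} Every area preserving $1$-Lipschitz map from a generalized surface to $\hZ$ is an isometry.
\end{itemize}
Conversely, a generalized surface that is analytically equivalent to $Z$ and has one of these four properties is isometric to $\hZ$.
\end{theorem}

The word-for-word extension of the theorem in \cite{CS} to all metric spheres is false, and this dictates the form of Theorem~\ref{thm:main}. There are reciprocal spheres whose class contains no maximal sphere (Theorem~\ref{thm:growth}), so $\hZ$ must be allowed to be noncompact. There are also nonreciprocal spheres whose class has no volume rigid member (Example~\ref{ex:slit}).

In (4), no regularity of the domain and no topological condition on the map are required. Riemannian targets were treated in \cite{MN,BMW}, and infinitesimally Euclidean Lipschitz manifolds in \cite{Zus}. For maps between metric surfaces that preserve $\Ha^2$, the closest result is due to Meier and Ntalampekos \cite[Theorem 1.4]{MN}. Combined with (1), it gives Theorem~\ref{thm:surface}(iii) below.

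\subsection{Construction of the maximal metric}
The construction in \cite{CS} depends on a Poincar\'e inequality, which is not available here. Instead, for a metric surface $(Z,d)$, let $\cL$ be the set of \emph{continuous} functions on $Z$ that have $1$ as a weak upper gradient, and put
\begin{equation}\label{eq:hd}
\hd(x,y):=\sup_{f\in\cL}|f(x)-f(y)|\in[0,\infty].
\end{equation}
This is the intrinsic distance familiar from Dirichlet forms, see e.g.\ \cite{Sto}. The main step is to show that on a surface it coincides with the essential length distance in the sense of \cite{DP,CS}.

\begin{theorem}\label{thm:construction}
The space $\hZ$ is the complement of an exceptional subset of $Z$, equipped with $\hd$. The inclusion $\pi\colon\hZ\to Z$ is a $1$-Lipschitz analytic equivalence. Moreover, there is a Borel function $\rho_0\ge0$ in $L^2(\Ha^2_Z)$ with the following property. If $\rho\ge\rho_0$ is Borel and square integrable, and if $a\ne b$ lie on curves of finite $\rho$-integral, then
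\[
\hd(a,b)=\inf\Big\{\ell(\gamma):\ \gamma\text{ joins $a$ to $b$},\ \int_\gamma\rho<\infty\Big\}<\infty .
\]
\end{theorem}

The proof turns a possibly discontinuous distance function into a continuous one by making it monotone. That monotonicity forces continuity in dimension two goes back to Lebesgue. For metric surfaces, see \cite{Raj,EIR}.

\subsection{Maximality among metric surfaces}
The space $\hZ$ also decides whether a maximal representative exists among metric surfaces.

\begin{theorem}\label{thm:surface}
Let $(Z,d)$ be a metric surface.
\begin{itemize}
\item[(i)] If $\pi$ is not an isometry, then there is a metric $d'\ge d$ on $Z$, with $d'\neq d$, which has the same topology and the same measure $\Ha^2$ as $d$, and for which the identity is an analytic equivalence.
\item[(ii)] Among the metric surfaces analytically equivalent to $Z$ there is one that admits surjective $1$-Lipschitz maps onto all the others if and only if $\hZ$ is compact and $\Ha^2(\hZ)<\infty$. In this case that surface is $\hZ$, and the maps can be taken to be homeomorphisms.
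\item[(iii)] Suppose that $Z$ is reciprocal and that $\hZ$ is as in \textup{(ii)}. Then every surjective $1$-Lipschitz map onto $\hZ$ from a metric surface $Y$ with $\Ha^2(Y)=\Ha^2(\hZ)$ is an isometry.
\end{itemize}
\end{theorem}

Recall that $Z$ is \emph{$\lambda$-quasiconvex} if any two distinct points $x,y$ are joined by a curve of length at most $\lambda d(x,y)$.

\begin{theorem}\label{thm:growth}
\textup{(i)} Let $Z$ be a $\lambda$-quasiconvex metric surface with $\Ha^2(B(z,r))\le\Lambda r^2$ for all balls. Then $Z$ is reciprocal and $d\le\hd\le18\lambda\Lambda\,d$. In particular, $\hZ$ is a metric surface bi-Lipschitz to $Z$.

\textup{(ii)} Let $\omega$ be a function with $\omega(r)\to\infty$ as $r\to0$. Then there is a geodesic, reciprocal metric sphere $Z$ with $\Ha^2(B(z,r))\le C\omega(r)r^2$ for all $z$ and all small $r$, such that $\hZ$ is unbounded.
\end{theorem}

Thus a bi-Lipschitz equivalent maximal surface exists without linear local connectedness and without a lower bound on the measure of balls. Quasiconvexity is necessary for this, since $\hZ$ is geodesic, and by (ii) the quadratic growth bound is sharp.

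\subsection{Organization}
Section~\ref{sec:prelim} contains the preliminaries. We construct $\hZ$ in Section~\ref{sec:construction} and identify its area measure in Section~\ref{sec:area}, which together prove Theorem~\ref{thm:construction}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:surface} and~\ref{thm:growth} in Section~\ref{sec:surfaces}.

\section{Preliminaries}\label{sec:prelim}
We refer to \cite{HKST} for modulus, upper gradients and the spaces $N^{1,2}$. Isometries are surjective, and $N_r(A)$ is the open $r$-neighbourhood of $A$.

\subsubsection*{Good curves}
Let $Y$ be a complete separable metric space. A \emph{density} is a Borel function $\rho\colon Y\to[0,\infty]$ with $\int\rho^2\,\ud\Ha^2<\infty$. A curve is \emph{$\rho$-good} if $\int_\gamma\rho<\infty$. Subcurves, reversals and concatenations of $\rho$-good curves are $\rho$-good. A family has modulus zero exactly when, for some density $\rho$, it contains no $\rho$-good curve. Hence, given countably many properties of almost every curve, we can enlarge any density $\rho$ so that all $\rho$-good curves have all these properties.

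Let $Y_\rho$ be the union of the $\rho$-good curves. Let $\delta_\rho(x,y)\in[0,\infty]$ be the infimal length of $\rho$-good curves from $x$ to $y$, with $\delta_\rho(x,x)=0$. This is an extended metric.

\subsubsection*{Area}
Countable unions of singular sets are singular, and so are $\Ha^2$-null Borel sets. Hence the minimum in the definition of $\mu_Y$ is attained, $\mu_Y$ is well defined, and a Borel set is $\mu_Y$-null if and only if it is singular. In particular, a set of positive area contains infinitely many points of $Y_\rho$, for every $\rho$. Since almost every curve has length zero in $S$, modulus may be computed with $\mu_Y$ in place of $\Ha^2$. Consequently analytic equivalences preserve modulus and exceptional sets, and analytic equivalence is an equivalence relation.

An area preserving continuous map between generalized surfaces has dense image. If it preserves distances, it is therefore an isometry.

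\subsubsection*{Sobolev maps}
The Jacobian $J(s)$ of a seminorm $s$ on a Euclidean plane is the area of the Euclidean unit disc divided by that of $\{s\le1\}$. A seminorm dominated by a norm with the same Jacobian equals that norm. Let $N$ be a closed Riemannian surface and $v\in N^{1,2}(N,Y)$. We use the following facts about the approximate metric differential $\apmd v$; see \cite[Lemma 3.1]{LW18}, \cite[Proposition 4.3]{LW17} and \cite{Kir,Kar}.
\begin{itemize}
\item For almost every curve $\gamma$, the path $v\circ\gamma$ is absolutely continuous with speed $\apmd v(\gamma')$. These lengths determine $\apmd v$ almost everywhere, and $g_v:=\max_{|e|=1}\apmd v(e)$ is the minimal weak upper gradient.
\item Up to a null set, $N$ is a countable union of compact sets on which $v$ is Lipschitz, and $\{J(\apmd v)>0\}$ is a countable union of compact sets on which $v$ is bi-Lipschitz. For Borel subsets $A$ of these unions, the area formula holds:
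\[
\int_AJ(\apmd v)\,\ud x=\int_Y\#(v^{-1}(y)\cap A)\,\ud\Ha^2(y).
\]
\end{itemize}
Suppose now that for some $\kappa\ge1$
\begin{equation}\label{eq:qc}
g_v^2\le\kappa J(\apmd v)\quad\text{almost everywhere.}
\end{equation}
Then at almost every point $\apmd v$ is either zero or a norm whose maximum and minimum on the unit circle have ratio at most $2\kappa$. If $\rho\ge0$ is Borel and square integrable for $v_*(J(\apmd v)\,\ud x)$, then $(\rho\circ v)g_v\in L^2(N)$. Hence
\begin{equation}\label{eq:pullback}
v\circ\gamma\text{ is constant or has finite $\rho$-integral, for almost every curve }\gamma.
\end{equation}

\subsubsection*{Parametrizations}
We rely on the uniformization theorem of Ntalampekos and Romney \cite[Theorem 1.3]{NR26}, \cite[Theorem 7.1 and Remark 7.2]{NR23}. For the form stated here, see \cite[Section 2]{MN}.

\begin{theorem}\label{thm:NR}
For every metric surface $Z$ there are a closed Riemannian surface $M$ and a continuous surjection $u\in N^{1,2}(M,Z)$ with the following properties. It has connected fibres, it is a uniform limit of homeomorphisms, it satisfies \eqref{eq:qc}, and $\Ha^2$-almost every point has exactly one preimage.
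\end{theorem}

We call such a map a \emph{parametrization}. If $Z$ is reciprocal, then $u$ can be taken to be a quasiconformal homeomorphism, and in that case $u^{-1}\in N^{1,2}(Z,M)$ by \cite[Theorem 1.1]{Wil}.

From now on we fix a metric surface $(Z,d)$ and a parametrization $u$, and we write
\[
F:=\apmd u,\qquad \nu:=u_*(J(F)\,\ud x).
\]
By the area formula there is a $\sigma$-compact set $G$ of full measure in $\{J(F)>0\}$ such that $u|_G$ is injective and
\[
\nu=\Ha^2_Z|_R,\qquad\text{where } R:=u(G).
\]

\section{Construction of the maximal metric}\label{sec:construction}
The function $\hd$ in \eqref{eq:hd} is a lower semicontinuous extended metric on $Z$. Distance functions lie in $\cL$, so $\hd\ge d$. Choose a sequence $(f_j)$ that is uniformly dense in $\cL$, and a density $\rho_0$ such that every $f_j$ is $1$-Lipschitz along all $\rho_0$-good curves. In this section $\rho\ge\rho_0$ is any density, \emph{good} means $\rho$-good, and $\delta:=\delta_\rho$. Then
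\begin{equation}\label{eq:order}
d\le\hd\le\delta,
\end{equation}
and good curves are parametrized by arc length also with respect to $\hd$. Unless stated otherwise, topological notions refer to $d$.

\subsection{Neighbourhoods with small boundary}

\begin{lemma}\label{lem:loops}
Let $z\in Z$ and $\eps>0$. There are arbitrarily small connected open neighbourhoods $V$ of $z$ with $\emptyset\ne\partial V\subset Z_\rho$ and $\diam_\delta\partial V\le\eps$. If $z\in Z_\rho$, we may also assume that $\delta(z,\cdot)\le2\eps$ on $\partial V$.
\end{lemma}

\begin{proof}
Let $W$ be a small neighbourhood of $z$ and let $K:=u^{-1}(z)$. Use polar coordinates around $x\in K$. By \eqref{eq:pullback}, almost every small circle $c_s$ around $x$ is mapped to a point or to a good curve. By the Cauchy--Schwarz inequality, $\ell(u\circ c_s)^2/s$ is integrable near $0$. So there are arbitrarily small discs $D_x$ centred at $x$ such that $u(\partial D_x)$ is a point or a good loop of length less than $\eps/2$.

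Choose these discs inside $u^{-1}(W)$. If $K$ is a point, let $O$ be the single disc. Otherwise choose the discs so small that none contains $K$, and let $O$ be a union of finitely many of them that covers $K$. In this second case every $\partial D_x$ meets the continuum $K$, so all the loops pass through $z$. In both cases $\diam_\delta u(\partial O)\le\eps$.

The set $V':=Z\setminus u(M\setminus O)$ is open and $z\in V'\subset W$. The fibre over a point of $\partial V'$ is connected and meets both $\overline O$ and $M\setminus O$. Hence $\partial V'\subset u(\partial O)$. Let $V$ be the component of $V'$ containing $z$, so that $\partial V\subset\partial V'$. As a point does not separate $Z$, the set $\partial V$ has at least two points. Since its $\delta$-diameter is finite, it lies in $Z_\rho$.

If $z\in Z_\rho$, take a good curve of length at most $\eps$ starting at $z$, and choose $W$ so that it does not contain this curve. Then the curve meets $\partial V$.
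\end{proof}

In particular $Z_\rho$ is dense in $Z$. A good curve from $a\notin V$ to a point of $V$ meets $\partial V$, so
\begin{equation}\label{eq:cross}
\inf_V\delta(a,\cdot)\ge\inf_{\partial V}\delta(a,\cdot)\qquad\text{if $V$ is open and }a\notin V.
\end{equation}
Set $\delta_*(a,b):=\sup_V\inf_V\delta(a,\cdot)$, where $V$ ranges over the neighbourhoods of $b$. The last part of the lemma and \eqref{eq:cross} give
\begin{equation}\label{eq:lsc}
\delta_*(a,b)=\delta(a,b)\qquad\text{if }b\in Z_\rho.
\end{equation}

\subsection{Monotone distance functions}

\begin{proposition}\label{prop:h}
Let $a\in Z_\rho$ and $b\in Z$, and let $L$ be a real number with $0<L\le\delta_*(a,b)$. Then there is $h\in\cL$ with $h(a)=0$ and $h(b)=L$ such that
\begin{equation}\label{eq:osc}
\osc_Vh\le\diam_\delta\partial V
\end{equation}
for every connected open set $V$ that contains neither $a$ nor $b$.
\end{proposition}

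\begin{proof}
For $0\le t<L$ let $K_t$ be the closure of $\{\delta(a,\cdot)\le t\}$. Then $b\notin K_t$. Let $U_t$ be the component of $Z\setminus K_t$ containing $b$. These open sets decrease with $t$. Define
\[
h(x):=\sup\big(\{0\}\cup\{t\in[0,L):x\in U_t\}\big).
\]
Then $h$ is lower semicontinuous, $0\le h\le L$, $h(a)=0$ and $h(b)=L$. For a connected open set $V$ we observe the following.
\begin{itemize}
\item[(a)] If $\delta(a,\cdot)\ge m$ on $V$, then $\min\{h,m\}$ is constant on $V$. Indeed, for $t<m$ the set $V$ misses $K_t$, so it is either contained in $U_t$ or disjoint from it.
\item[(b)] If $b\notin V$ and $\delta(a,\cdot)\le m$ on $\partial V$, then $h\le m$ on $V$. Indeed, for $t\ge m$ the connected set $U_t$ contains $b$ and misses $\partial V$, so it misses $V$.
\end{itemize}
Let $a,b\notin V$ and $m:=\inf_{\partial V}\delta(a,\cdot)$. By \eqref{eq:cross} and (a), either $h$ is constant on $V$ or $h\ge m$ on $V$. By (b), $h\le m+\diam_\delta\partial V$ on $V$. This proves \eqref{eq:osc}.

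Lemma~\ref{lem:loops} now shows that $h$ is continuous away from $a$ and $b$. Continuity at $a$ follows from (b) and the last part of that lemma. At $b$, the lower semicontinuous function $h$ attains its maximum, so it is continuous there as well.

Finally let $\gamma$ be a good curve of length $\ell$ from $x$ to $y$. Suppose that $x\in U_t$ and $0\le s<t-\ell$. If a point $p$ of $\gamma$ belonged to $K_s$, then $\delta(a,p)\le s$ by \eqref{eq:lsc}. This would give $\delta(a,x)<t$, contradicting $x\notin K_t$. Thus $\gamma$ misses $K_s$. It starts in $U_s$, so $y\in U_s$. We conclude that $h(y)\ge h(x)-\ell$, and by symmetry $h\in\cL$.
\end{proof}

\begin{proposition}\label{prop:dual}
If $a\in Z_\rho$ and $b\in Z$, then $\hd(a,b)=\delta_*(a,b)$. If $a,b\in Z_\rho$, then $\hd(a,b)=\delta(a,b)<\infty$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:h} gives $\hd(a,b)\ge\delta_*(a,b)$. The reverse inequality follows from \eqref{eq:order} and the lower semicontinuity of $\hd$. In view of \eqref{eq:lsc}, only finiteness remains.

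Suppose that $a,b\in Z_\rho$ and $\delta(a,b)=\infty$. Cover $Z$ by sets $V_1,\dots,V_n$ from Lemma~\ref{lem:loops} with $\eps=1$, such that $a$ lies only in $V_1$ and $b$ only in $V_2$. We may assume that $\delta(a,\cdot)\le2$ on $\partial V_1$ and $\delta(b,\cdot)\le2$ on $\partial V_2$. Then $\delta(a,\cdot)=\infty$ on $V_2$ by \eqref{eq:cross}. For any $L$, the function $h$ above has oscillation at most $2$ on each $V_i$, by (a), (b) and \eqref{eq:osc}. Since $Z$ is connected, $L\le2n$. This is impossible, as $L$ is arbitrary.
\end{proof}

\subsection{The space $\hZ$}
Fix $o\in Z_{\rho_0}$ and equip
\[
\hZ:=\{z\in Z:\hd(o,z)<\infty\}
\]
with the metric $\hd$. This Borel set contains $Z_{\rho_0}$ by Proposition~\ref{prop:dual}, so its complement is exceptional.

\begin{proposition}\label{prop:space}
The space $\hZ$ is complete, separable and geodesic, and $Z_\rho$ is $\hd$-dense in it. If $\hZ$ is compact, then $\pi\colon\hZ\to Z$ is a homeomorphism.
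\end{proposition}

\begin{proof}
A $\hd$-Cauchy sequence converges with respect to $d$, and then with respect to $\hd$ by lower semicontinuity. So $\hZ$ is complete.

Let $z\in\hZ$ and $a\in Z_\rho\setminus\{z\}$. By Lemma~\ref{lem:loops} there are open neighbourhoods $V_k$ shrinking to $z$ with $a\notin V_1$, $\overline V_{k+1}\subset V_k$, $\partial V_k\subset Z_\rho$ and $\diam_\delta\partial V_k\le1/k$. Put $m_k:=\inf_{\partial V_k}\delta(a,\cdot)$. By \eqref{eq:cross} and Proposition~\ref{prop:dual},
\[
m_k\le\delta_*(a,z)=\hd(a,z)<\infty.
\]
For $k<l$, every good curve from $a$ to $\partial V_l$ meets $\partial V_k$. Hence $m_l\ge m_k+\dist_\delta(\partial V_k,\partial V_l)$. Therefore $(m_k)$ converges, and any points $p_k\in\partial V_k$ satisfy $\delta(p_k,p_l)\le m_l-m_k+2/k$. They form a $\hd$-Cauchy sequence with limit $z$. So $Z_\rho$ is dense in $\hZ$.

For each $k$, cover $Z$ by finitely many sets from Lemma~\ref{lem:loops} with $\eps=1/k$ and diameter less than $1/k$, and pick one point in each boundary. Let $x\in Z_\rho$, and take an arbitrarily short good curve starting at $x$. For large $k$, it meets the boundary of a member of the $k$-th cover that contains $x$. Hence the chosen points are $\hd$-dense, and $\hZ$ is separable.

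Given distinct $x,y\in\hZ$, density and Proposition~\ref{prop:dual} provide good curves whose endpoints tend to $x,y$ and whose lengths tend to $\hd(x,y)$. Parametrize them on $[0,1]$ with constant speed. A subsequence converges uniformly in the compact space $Z$. By lower semicontinuity, the limit is $\hd(x,y)$-Lipschitz with respect to $\hd$, so it is a geodesic in $\hZ$.

The last claim holds because $\pi$ is continuous and injective with dense image.
\end{proof}

Closed balls of $\hZ$ are closed in $Z$. By separability, $d$ and $\hd$ therefore define the same Borel subsets of $\hZ$.

\section{The area measure}\label{sec:area}
In this section $X$ is either $\hZ$, or $(Z,d')$ for a continuous metric $d'$ with $d\le d'\le\hd$. The case $X=Z$ is included. In all cases the metric $d_X$, viewed as a function on $Z\times Z$, is the increasing limit of continuous metrics $d_k\ge d$. For $\hZ$, let $d_k$ be the maximum of $d$ and the functions $|f_j(x)-f_j(y)|$, $j\le k$.

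\begin{proposition}\label{prop:area}
The space $X$ is a generalized surface, and the inclusion $X\to Z$ is an analytic equivalence. The map $u$ belongs to $N^{1,2}(M,X)$ with approximate metric differential $F$. After removing a null set from $G$, we have $\mu_X=\nu=\Ha^2_X|_R$.
\end{proposition}

We first verify the statement about $u$. By \eqref{eq:pullback}, almost every curve in $M$ is mapped to a point or to a $\rho_0$-good curve. So the indicator function of $u^{-1}(X)$ is constant along almost every curve, and hence almost everywhere constant. It equals $1$, since otherwise $u$ would be constant. Good curves have the same length in $X$ and in $Z$. Thus $u\in N^{1,2}(M,X)$, with differential $F$. By the area formula in $X$, we may shrink $G$ by a null set so that $R\subset X$ and $\Ha^2_X|_R=\nu$.

The remaining point is that curves in $X$ do not see $X\setminus R$. For $X=Z$ this is due to Meier and Rajala \cite[Theorem 1.8]{MR}. We follow their idea of a quadratic lower bound on area along curves. As $X$ need not be a metric surface, we prove the bound by a winding number argument in the manner of Besicovitch.

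\begin{lemma}\label{lem:density}
Let $\gamma$ be a curve in $X$. For almost every $t_0$, the point $z=\gamma(t_0)$ satisfies $\nu(\overline B_X(z,5r))\ge r^2/\kappa$ for all small $r$.
\end{lemma}

\begin{proof}
We may assume that $t_0=0$ is an interior point of metric differentiability with speed $1$, see \cite{Kir}. Choose $\tau>0$ such that $\gamma([-\tau,\tau])$ lies in a coordinate disc $D\subset Z$ and
\[
d_X(\gamma(s),\gamma(t))\ge(t-s)/2\qquad\text{for }-\tau\le s\le0\le t\le\tau.
\]
Join $\gamma(\tau)$ to $\gamma(-\tau)$ by a path $\beta$ in $D\setminus\{z\}$. Let $\sigma$ be the null-homotopic loop formed by $\gamma|_{[-\tau,\tau]}$ and $\beta$. Fix $r>0$ with $5r<\dist_d(z,\beta)$. Put $\gamma_+=\gamma([0,\tau])$, $\gamma_-=\gamma([-\tau,0])$ and
\[
\Phi_k:=\big(\dist_{d_k}(\cdot,\gamma_+),\dist_{d_k}(\cdot,\gamma_-)\big)\colon Z\to\R^2,\qquad C_k:=\Phi_k^{-1}([0,r]^2).
\]
The compact sets $C_k$ decrease. If $x$ lies in all of them, then by compactness of $\gamma_\pm$ there are $s\le0\le t$ with $d_X(x,\gamma(s))\le r$ and $d_X(x,\gamma(t))\le r$. Then $t\le4r$ and $d_X(x,z)\le5r$. So $\bigcap_kC_k\subset\overline B_X(z,5r)$, and $C_k$ misses $\beta$ for large $k$. It suffices to prove $\nu(C_k)\ge r^2/\kappa$ for such $k$.

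The loop $\Phi_k\circ\sigma$ runs along one coordinate axis to the origin, leaves along the other, and returns within $[0,\infty)^2\setminus[0,r]^2$. It therefore winds once around each point of $(0,r)^2$. Let $\chi\colon\R^2\to[0,1]$ be continuous with compact support in $(0,r)^2$. Since $\sigma$ is null-homotopic, the image of every continuous map $Z\to\R^2$ that is uniformly close to $\Phi_k$ contains the support of $\chi$.

The components of the continuous map $\Psi:=\Phi_k\circ u$ have $g_u$ as a weak upper gradient. Choose smooth maps $\Psi_j\to\Psi$, uniformly and in $W^{1,2}$. As $u$ is a uniform limit of homeomorphisms, the image of $\Psi_j$ contains the support of $\chi$ for large $j$. Thus
\[
\int_{\R^2}\chi\le\lim_{j\to\infty}\int_M\chi(\Psi_j)|\det D\Psi_j|=\int_M\chi(\Psi)|\det D\Psi|\le\int_{u^{-1}(C_k)}g_u^2\le\kappa\,\nu(C_k).
\]
Let $\chi$ increase to the indicator function of $(0,r)^2$.
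\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Let $T\subset X$ be the Borel set of points $z$ with
\[
\limsup_{r\to0}\nu(\overline B_X(z,r))/r^2\ge1/(25\kappa).
\]
By Lemma~\ref{lem:density}, every curve in $X$ has length zero outside $T$. By the density theorem \cite[Theorem 2.4.3]{AT}, $\Ha^2_X\le C\nu$ on Borel subsets of $T$. Hence $\Ha^2_X(T\setminus R)=0$, and $X\setminus R$ is singular in $X$.

Conversely, let $S\subset R$ be singular in $X$, and put $A:=G\cap u^{-1}(S)$. By \eqref{eq:pullback}, for almost every curve $\gamma$ in $M$ the path $u\circ\gamma$ has length zero in $S$. Since $F$ is a norm on $A$, the curve $\gamma$ has length zero in $A$. By Fubini's theorem $A$ is null, so $\nu(S)=0$. This proves $\mu_X=\nu$. In particular $\mu_Z=\nu$, and the inclusion is area preserving.

Almost every curve in $Z$ is $\rho_0$-good, and so is parametrized by arc length in $X$. Almost every curve in $X$ has length zero outside $R$, and has finite integral of $\rho_0\mathbf 1_R\in L^2(\Ha^2_X)$. Viewed in $Z$, it is then $\rho_0$-good, so its two arc length parametrizations agree. Thus the inclusion is an analytic equivalence.

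If a ball in $X$ had area zero, we could choose $\rho\ge\rho_0$ such that all $\rho$-good curves have length zero in it. This contradicts the density of $Z_\rho$ in $X$.
\end{proof}

Propositions~\ref{prop:dual}, \ref{prop:space} and~\ref{prop:area} prove Theorem~\ref{thm:construction}, once we know that $\hZ$ has the properties in Theorem~\ref{thm:main}.

\section{Maximality and volume rigidity}\label{sec:main}
Since $\pi$ is an analytic equivalence, any property of almost every curve in $\hZ$ holds for all $\rho$-good curves, for a suitable density $\rho\ge\rho_0$ on $Z$. We keep the notation $Z_\rho$ for the union of these curves.

\subsection{The first three properties}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(1)--(3)}]
Let $\varphi$ be a Borel map into a complete separable metric space, defined outside an exceptional subset of $\hZ$, with weak upper gradient $1$. Choose $\rho\ge\rho_0$ such that $\varphi$ is defined and $1$-Lipschitz along every $\rho$-good curve. By Proposition~\ref{prop:dual}, $\varphi|_{Z_\rho}$ is $1$-Lipschitz for $\hd$. It extends to a $1$-Lipschitz map $f$ on $\hZ$ by Proposition~\ref{prop:space}. No $\rho$-good curve meets the Borel set $\{f\ne\varphi\}$, which is therefore exceptional. This proves (1) and (3).

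If the family in (2) had modulus zero, it would contain no $\rho$-good curve for some $\rho\ge\rho_0$. But the two given sets contain distinct points $a,b\in Z_\rho$. By Proposition~\ref{prop:dual}, these are joined by a $\rho$-good curve of length at most $C\hd(a,b)$.
\end{proof}

\subsection{Volume rigidity}
Step 3 below adapts an idea from the theory of metric currents \cite{AK}, used for volume rigidity in \cite{Zus}: push forward a function and apply Stokes' theorem to control its derivative.

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(4)}]
Take $u$ to be a quasiconformal homeomorphism. Let $f\colon Y\to\hZ$ be $1$-Lipschitz and area preserving, where $Y$ is analytically equivalent to a metric surface $W$. By (3) there is an area preserving $1$-Lipschitz map $j\colon\widehat W\to Y$. If $f\circ j$ preserves distances, then $j$ and $f$ are isometries. So we may assume that $Y=\widehat W$.

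By Proposition~\ref{prop:area}, a parametrization of $W$ defines a map $v\in N^{1,2}(N,Y)$ that satisfies \eqref{eq:qc} and $\mu_Y=v_*(J(F')\,\ud x)$, where $F':=\apmd v$. Put $\psi:=\pi\circ f\circ v$. Then $\apmd\psi\le F'$ and $\psi_*(J(F')\,\ud x)=\nu$.

\emph{Step 1.} Let $Q$ be a $\sigma$-compact set of full measure in $\{J(F')>0\}$ on which the area formula for $\psi$ holds. Then $\nu$ is concentrated on $\psi(Q)$, and
\[
\nu(Z)\le\Ha^2_Z(\psi(Q))\le\int_Z\#(\psi^{-1}(z)\cap Q)\,\ud\Ha^2=\int_QJ(\apmd\psi)\le\int_QJ(F')=\nu(Z).
\]
So equality holds throughout. As $F'=0$ almost everywhere outside $Q$, we obtain $\apmd\psi=F'$ almost everywhere. After removing a null set from $Q$, the map $\psi|_Q$ is injective.

\emph{Step 2.} Let $g\in L^2(\Ha^2_Z)$ be a weak upper gradient of $u^{-1}$, and put $w:=u^{-1}\circ\psi$. By \eqref{eq:pullback} applied to $\psi$, the function $(g\circ\psi)g_\psi\in L^2(N)$ is a weak upper gradient of $w$. So $w\in N^{1,2}(N,M)$, and $Dw=0$ almost everywhere outside $Q$.

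Since $w_*(J(F')\,\ud x)=J(F)\,\ud x$, preimages of null sets under $w|_Q$ are null. By the area formula, $\det Dw\ne0$ almost everywhere on $Q$. Removing another null set, we may assume that $Q$ is a countable union of compact sets on which $w$ is bi-Lipschitz and on whose images $u$ is Lipschitz. The chain rule gives
\begin{equation}\label{eq:chain}
F'_x=F_{w(x)}\circ Dw_x\qquad\text{for almost every }x\in Q.
\end{equation}
Both $u$ and $v$ satisfy \eqref{eq:qc}, so the ratio of the singular values of $Dw$ is essentially bounded on $Q$.

\emph{Step 3.} Let $\zeta\in W^{1,2}(N)$ be bounded and nonnegative. Define a function $\tilde\zeta$ and a $1$-form $\xi$ on $M$ by
\[
\tilde\zeta(w(x)):=\zeta(x),\qquad\xi_{w(x)}:=\ud\zeta_x\circ(Dw_x)^{-1}\qquad(x\in Q),
\]
and by zero outside $w(Q)$. By Step 2 and a change of variables, $\xi\in L^2$. We claim that $\tilde\zeta\in W^{1,2}(M)$ and $\ud\tilde\zeta=\xi$.

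By a partition of unity we may assume that $\zeta$ is supported in an oriented disc. It suffices to prove the claim in an oriented disc $U\subset M$. For every smooth $1$-form $\alpha$ with compact support in $U$,
\[
\int_N\ud\zeta\wedge w^*\alpha+\zeta\,w^*\ud\alpha=0.
\]
To see this, embed $M$ in a Euclidean space, extend $\alpha$ with compact support, approximate $w$ in $W^{1,2}$ by smooth maps, and apply Stokes' theorem. The integrand vanishes almost everywhere outside $Q$. Let $s(w(x))$ be the sign of $\det Dw_x$. A change of variables gives
\[
\int_Us\xi\wedge\alpha+s\tilde\zeta\,\ud\alpha=0.
\]
Hence $s\tilde\zeta\in W^{1,2}(U)$, with differential $s\xi$. Taking the absolute value proves the claim.

\emph{Step 4.} Let $\eta\ge0$ be a bounded $1$-Lipschitz function on $Y$, and put $\zeta:=\eta\circ v$. Then $|\ud\zeta|\le F'$. By Step 3 and \eqref{eq:chain}, $|\ud\tilde\zeta|\le F$ almost everywhere. So a Borel representative of $\tilde\zeta$ in $N^{1,2}(M)$ changes by at most $\ell(u\circ\gamma)$ along almost every curve $\gamma$ in $M$. As $u$ is quasiconformal, $\tilde\zeta\circ u^{-1}$ has weak upper gradient $1$ on $Z$, and hence on $\hZ$.

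By (1), this function agrees $\nu$-almost everywhere with a $1$-Lipschitz function $\bar\eta$ on $\hZ$. For almost every $x\in Q$ we have
\[
\bar\eta(f(v(x)))=\tilde\zeta(w(x))=\eta(v(x)).
\]
Thus $\eta=\bar\eta\circ f$ holds $\mu_Y$-almost everywhere, and by continuity everywhere. Taking truncated distance functions for $\eta$, we see that $f$ preserves distances.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\varphi$ be an analytic equivalence from $\hZ$ to a generalized surface $Y$. Let $f\colon\hZ\to Y$ be the area preserving $1$-Lipschitz map given by (3). We may assume that $\varphi$ is a restriction of $f$. It suffices to show that $f$ preserves distances if $Y$ has one of the four properties. For (4) this is immediate.

If $Y$ satisfies (3), then $\varphi^{-1}$ is $1$-Lipschitz on a set of full measure. If $Y$ satisfies (1), the same follows by applying (1) to the functions $\min\{\hd(x,\varphi^{-1}(\cdot)),k\}$, for $k\in\mathbb N$ and $x$ in a countable dense set. In both cases $f$ preserves distances on a dense set, hence everywhere.

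Suppose that $Y$ satisfies (2). Let $x,x'\in\hZ$ and $\eps>0$. The images under $\varphi$ of the $\eps$-balls around $x$ and $x'$ have positive area. So they are joined by a curve as in (2), with $C=1+\eps$, whose length is preserved by $\varphi^{-1}$. This gives
\[
\hd(x,x')-2\eps\le(1+\eps)\big(d_Y(f(x),f(x'))+2\eps\big).
\]
Let $\eps\to0$.
\end{proof}

The next example, a version of one in \cite{LW20,CS}, shows that reciprocity cannot be dropped from (4).

\begin{example}\label{ex:slit}
Let $Z$ be the round sphere with a geodesic segment collapsed to a point. The quotient map $q\colon S^2\to Z$ is a parametrization whose differential is the round metric. It is area preserving by Proposition~\ref{prop:area}. For $f\in\cL$, the continuous function $f\circ q$ has weak upper gradient $1$ by \eqref{eq:pullback}, so it is $1$-Lipschitz. Hence $q\colon S^2\to\hZ$ is $1$-Lipschitz and area preserving, but it is not injective. By the uniqueness statement, no generalized surface analytically equivalent to $Z$ is volume rigid.
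\end{example}

\section{Maximal metrics on surfaces}\label{sec:surfaces}
Fix a singular set $S\subset Z$ with $\nu=\Ha^2|_{Z\setminus S}$, and a density $\rho\ge\rho_0$ such that $\rho$-good curves have length zero in $S$. Write $\delta=\delta_\rho$.

\subsection{Level sets of distance functions}
We need a quantitative companion to Lemma~\ref{lem:loops}. Level sets are used in a similar way in \cite{Wild,MN}.

\begin{lemma}\label{lem:level}
Let $A$ be a point or an arc in a coordinate disc of $Z$. For all small $r>0$ there is a connected open set $V_r$ that contains the component of $N_r(A)$ containing $A$, and satisfies
\[
\diam_\delta\partial V_r\le2\nu(N_{2r}(A))/r.
\]
Each point of $Z\setminus A$ lies outside $V_r$ for all small $r$.
\end{lemma}

\begin{proof}
For Borel $g\ge0$ and $\Sigma_s:=\{\dist(\cdot,A)=s\}$, the coarea inequality \cite[2.10.25]{Fed} gives
\[
\int^*\!\!\int_{\Sigma_s}g\,\ud\Ha^1\,\ud s\le\frac4\pi\int_Z g\,\ud\Ha^2,
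\]
where $4/\pi<2$ is the usual numerical constant. Hence there is $s\in(r,2r)$ with
\[
\int_{\Sigma_s}(1+\rho)\,\ud\Ha^1<\infty\qquad\text{and}\qquad\Ha^1(\Sigma_s\setminus S)\le2\nu(N_{2r}(A))/r.
\]
Identify the disc with $\R^2$, and take $r$ so small that $N_{2r}(A)$ is relatively compact in it. Let $W$ be the component of $N_s(A)$ containing $A$, and let $\Omega$ be the unbounded component of $\R^2\setminus\overline W$. Let $V_r$ be the component of $\R^2\setminus\overline\Omega$ containing $W$. Then $\partial V_r\subset\partial W\subset\Sigma_s$.

The set $V_r$ is a complementary component of the continuum $\overline\Omega\cup\{\infty\}$ in the sphere, so $\partial V_r$ is connected \cite[Chapter V]{New}. A continuum of finite $\Ha^1$-measure is arcwise connected. Every arc in $\partial V_r$ is $\rho$-good, so its length is at most $\Ha^1(\Sigma_s\setminus S)$. This proves the estimate.

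Finally, a point of $\R^2\setminus A$ can be joined to infinity in $\R^2\setminus A$. It therefore lies in $\Omega$ for small $r$.
\end{proof}

\subsection{Enlarging the metric}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
(i) Let $d_\eps(x,y)$ be the infimum of $\sum d(x_i,x_{i+1})$ over finite chains from $x$ to $y$ with steps shorter than $\eps$. This is a metric with $d_\eps\ge d$, and it agrees with $d$ on pairs at distance less than $\eps$. If $Z$ is not geodesic, then $d_\eps\ne d$ for some $\eps$, and we take $d'=d_\eps$.

Assume now that $Z$ is geodesic. If $\hd=d$ on the dense set $Z_\rho$, then $\hd=d$ everywhere by lower semicontinuity. So there are $a,b\in Z_\rho$ with $d(a,b)<\hd(a,b)=:L$. Take $h$ from Proposition~\ref{prop:h} and set
\[
d'(x,y):=\max\{d(x,y),|h(x)-h(y)|\}.
\]
This is a continuous metric with $d\le d'\le\hd$ and $d'\ne d$. By Proposition~\ref{prop:area}, the identity is an analytic equivalence and the two Hausdorff measures agree on $R$. It remains to compare them on the $\nu$-null set $Z':=Z\setminus(R\cup\{a,b\})$.

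Balls in $Z$ are connected. So \eqref{eq:osc} and Lemma~\ref{lem:level} give, for $z\in Z'$ and all small $r$,
\begin{equation}\label{eq:ballosc}
\osc_{B(z,r)}h\le2\nu(B(z,2r))/r.
\end{equation}
If $\nu(B(z,r))=o(r^2)$, then $z$ belongs to one of the closed sets
\[
\{z:\ |h(x)-h(z)|\le d(x,z)\text{ for all }x\in B(z,1/j)\},\qquad j\in\mathbb N.
\]
On each of these sets $d'$ and $d$ agree locally, and hence so do their Hausdorff measures. It therefore suffices to prove $\Ha^2_{d'}(T_k)=0$ for $k\in\mathbb N$, where
\[
T_k:=\Big\{z\in Z':\limsup_{r\to0}\nu(B(z,r))/r^2>1/k\Big\}.
\]

For $z\in T_k$ there are arbitrarily small $r$ with
\begin{equation}\label{eq:doubling}
\nu(B(z,r))\ge r^2/k\qquad\text{and}\qquad\nu(B(z,10r))\le10^3\nu(B(z,r)).
\end{equation}
Indeed, start from a small $r_0$ satisfying the first inequality, and let $r=10^mr_0$ with the least $m\ge0$ for which the second holds. Then $\nu(Z)\ge\nu(B(z,r))\ge r^3/(kr_0)$. So the first inequality holds for $r$, and $r\to0$ as $r_0\to0$.

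Let $\eps>0$, and let $O\supset T_k$ be open with $\nu(O)<\eps$. The $5r$-covering lemma gives disjoint balls $B_i=B(z_i,r_i)\subset O$ with $r_i<\eps$ such that the balls $5B_i$ cover $T_k$. We may assume that \eqref{eq:doubling} holds for $r_i$ and that \eqref{eq:ballosc} holds for $5r_i$. Then $\osc_{5B_i}h\le400\nu(B_i)/r_i$. Splitting according to the values of $h$, we cover $5B_i$ by at most $1+400\nu(B_i)/r_i^2$ sets of $d'$-diameter at most $10r_i$. The sum of the squared diameters of all these sets is at most
\[
100\sum_i\big(r_i^2+400\nu(B_i)\big)\le100(k+400)\eps.
\]
Hence $\Ha^2_{d'}(T_k)=0$.

(ii) If $Y$ is a metric surface analytically equivalent to $Z$, then $\widehat Y$ is isometric to $\hZ$ by Theorem~\ref{thm:main}. Suppose that $\hZ$ is compact and $\Ha^2(\hZ)<\infty$. By Proposition~\ref{prop:space}, $\hZ$ is a metric surface and $\widehat Y\to Y$ is a $1$-Lipschitz homeomorphism for every such $Y$.

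Conversely, suppose that $(Y,d_Y)$ has the maximality property in (ii). If $\widehat Y\to Y$ is not an isometry, take $d'$ from (i) and a surjective $1$-Lipschitz map $f\colon(Y,d_Y)\to(Y,d')$. As a surjective $1$-Lipschitz self-map of the compact space $(Y,d_Y)$, the map $f$ is an isometry \cite[Theorem 1.6.15]{BBI}. This forces $d'=d_Y$, a contradiction. So $Y$ is isometric to $\widehat Y$, and thus to $\hZ$.

(iii) The surface $\hZ$ is reciprocal, because $\pi$ is a homeomorphism that preserves modulus. A map $f\colon Y\to\hZ$ as in the statement preserves the Hausdorff measure of every measurable set. By \cite[Theorem 1.4(2)]{MN}, a $1$-Lipschitz surjection with this property onto a reciprocal surface is a quasiconformal homeomorphism that preserves the length of almost every curve. So the continuous functions $d_Y(y,f^{-1}(\cdot))$ have weak upper gradient $1$. By Theorem~\ref{thm:main}(1) they are $1$-Lipschitz, and $f$ is an isometry.
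\end{proof}

\subsection{Area growth}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
(i) The growth bound implies reciprocity by \cite[Theorem 1.6]{Raj} and \cite{Iko}. Let $A$ be an arc of length $\ell$ in a coordinate disc, with endpoints $x$ and $y$. The set $N_{2r}(A)$ is covered by at most $\ell/r+1$ balls of radius $3r$. So Lemma~\ref{lem:level} gives
\[
\diam_\delta\partial V_r\le18\Lambda(\ell+r).
\]
Since $A$ has empty interior, the last statement of that lemma shows that $\partial V_r$ contains points $x_r\to x$ and $y_r\to y$ as $r\to0$. By \eqref{eq:order} and lower semicontinuity, $\hd(x,y)\le18\Lambda\ell$. Any two distinct points $x,y$ are joined by an arc of length at most $\lambda d(x,y)$. Subdividing it gives $\hd\le18\lambda\Lambda\,d$.

(ii) Choose $r_0>r_1>\dots\to0$ such that $\omega(r)\ge e^{2k}$ for $r\le r_{k-1}$. Choose a smooth, positive, decreasing function $c$ on $[0,\infty)$ with $|c'|\le1$ and $2\pi\int_k^\infty c\le r_k^2$ for all $k\ge0$. Consider the metric $\ud t^2+c(t)^2\ud\theta^2$ on $[0,\infty)\times S^1$, and close up the boundary by a smooth cap, on which we put $t=0$.

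The result is a complete Riemannian plane $\Sigma$ of finite area. It is conformal to $\mathbb C$, since $\int^\infty\ud t/c=\infty$. Its balls of radius $r$ have area at most $Cr^2$. Indeed, in the end, a ball centred at height $t$ lies in the band $|t'-t|<r$. If $c(t)\le2r$, this band has area at most $12\pi r^2$. Otherwise $c$ is comparable to $c(t)$ on the band, which is then uniformly bi-Lipschitz to a flat one.

Let $\mathfrak m$ be the meridian $\{\theta=0\}$. Let $d$ be the length metric on $\Sigma$ for the weight that equals $e^{-t}$ on $\mathfrak m$ and $1$ elsewhere. It is locally bi-Lipschitz to the Riemannian metric, and it agrees with it locally outside $\mathfrak m$. The $d$-diameter of $\{t\ge k\}$ tends to zero, and $e^{-t}$ is $1$-Lipschitz for $d$. So the completion $Z=\Sigma\cup\{p\}$ is a geodesic sphere. As $\mathfrak m\cup\{p\}$ has finite length, $\Ha^2_Z$ is the Riemannian area.

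Almost every curve in $Z$ has length zero in $\mathfrak m\cup\{p\}$. Such a curve has the same length in $\Sigma$, and so it cannot reach $p$. Hence $\Sigma\to Z\setminus\{p\}$ is an analytic equivalence. It extends to a quasiconformal homeomorphism $S^2\to Z$, so $Z$ is reciprocal. The functions $\min\{t,k\}$ belong to $\cL$, so $\hZ$ is unbounded.

Finally let $r_k\le r\le r_{k-1}$ and $E:=B(z,r)\cap\{t\le k\}$. If $2r\ge e^{-k}-e^{-k-1}$, then
\[
\Ha^2(E)\le\Ha^2(Z)\le Ce^{2k}r^2.
\]
Otherwise any two points of $E$ are joined by a path of weighted length less than $2r$. This path stays in $\{t\le k+1\}$, so its Riemannian length is at most $2e^{k+1}r$. Again $\Ha^2(E)\le Ce^{2k}r^2$. The set $\{t>k\}$ has area at most $r_k^2\le r^2$. Altogether $\Ha^2(B(z,r))\le C\omega(r)r^2$, with $C$ independent of $z$ and $r$.
\end{proof}

\begin{remark}\label{rmk:CS}
Let $Z$ be an Ahlfors $2$-regular, linearly locally connected sphere. As recalled in \cite[Section 6.1]{CS}, $Z$ supports a Poincar\'e inequality, and hence is quasiconvex. Its energy minimizing parametrization $u$ is quasiconformal and lies in $N^{1,p}$ for some $p>2$, so it has Lusin's property $(N)$. Proposition~\ref{prop:area} thus gives $\mu_Z=\Ha^2$. By Theorem~\ref{thm:growth}, $\hZ$ is bi-Lipschitz to $Z$, so it is a sphere of the same kind.

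If two such spheres $Y$ and $Z$ have energy minimizing parametrizations with $\apmd u_Y=\apmd u_Z$, then $u_Z\circ u_Y^{-1}$ is an analytic equivalence in the sense of Definition~\ref{def:equiv}. For the converse, note that $\pi^{-1}\circ u$ has the same differential as $u$. It minimizes energy because $\pi$ is a $1$-Lipschitz homeomorphism. So $Z$ and $\hZ$ are equivalent in the sense of \cite{CS}, and the same holds for $Y$ and $\widehat Y$. If $Y$ and $Z$ are equivalent in our sense, then $\widehat Y$ and $\hZ$ are isometric. Hence the two relations agree, and $\hZ$ is the sphere constructed in \cite{CS}.
\end{remark}

\end{document}
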